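\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\head}[1]{\par\bigskip\textbf{#1}}
\newcommand{\stat}[2]{\par\medskip #1. \textbf{#2.}}
\newcommand{\case}[1]{\par\smallskip\textbf{#1}}
\newcommand{\pf}{\par\smallskip\textit{Proof}. }

\begin{document}
\title[Regular annuli]{Regular algebraic annuli.\\
A short proof and three more series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borodzik--\.{Z}o\l\c{a}dek classification of
algebraic curves in $\C^2$ that are homeomorphic to $\C^*$ and satisfy their
regularity condition. The proof shows that three infinite series must be
added to the original list. We also determine which curves of the list are
equivalent. Most of the series come from one statement about embeddings of
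the sphere with three punctures into $\C^*\times\C$.
\end{abstract}
\maketitle

\section{The result}

An \emph{annulus} is the image of a proper injective map
$t\mapsto(x(t),y(t))$ from $\C^*$ to $\C^2$ given by Laurent polynomials.
Two annuli are \emph{equivalent} if their parametrizations differ by a
polynomial automorphism of $\C^2$ and a substitution
$t\to\lambda t^{\pm1}$. A \emph{coordinate} is a component of such an
automorphism. Its \emph{degree} is its degree as a rational function of $t$.

The Main Theorem of Borodzik and \.{Z}o\l\c{a}dek [BZII] states that every
regular annulus (Definition 2.9 below) is equivalent to exactly one curve
from a list (a)--(w). This statement needs two corrections: three series are
missing, and some curves are listed more than once. We prove the corrected
theorem, with no additional hypothesis. The letters are those of [BZII],
with $x$ and $y$ interchanged in (j), (o), (q), (r). For $x=t^\rho(t-1)$ we
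put $\T f=(f-f(1))/x$.

\head{Main Theorem.} 1. \emph{Every regular annulus is equivalent to one of
the following curves:}
\begin{itemize}
\item[(a)] $x=t^m$, $y=t^n+b_1t^{-m}+\dots+b_kt^{-km}$, where $m\ge1$,
$k\ge0$, $\gcd(m,n)=1$, $b_k=1$ if $k>0$, $y$ has a pole at $0$, and the
term $t^n$ is omitted if $m=1$;
\item[(b)] $x=t(t-1)$, $y=\T^k(t-\frac12)^{2m+1}$, $k\ge1$, $m\ge0$,
$(k,m)\ne(1,0),(2,0),(1,1)$;
\item[(c)] $x=t^{mn}(t-1)$, $y=\T^kt^{-n}$;
\item[(d)] $x=t^{mn-1}(t-1)$, $y=\T^kt^{-n}$, $mn\ge3$;
\item[(e)] $x=t^{mn}(t-1)$, $y=\T^kt^{n}$, $(k,n)\ne(1,2)$;
\item[(f)] $x=t^{mn-1}(t-1)$, $y=\T^kt^{n}$, $m\ge2$, $(k,n)\ne(1,2)$;
\item[(g)] $x=t^2(t-1)$, $y=\T^k(3t^2-4t)$, $k\ge2$;
\item[(h)] $x=t^3(t-1)$, $y=\T^k(2t^2-3t)$, $k\ge2$;
\item[(i)] $x=t^3(t-1)$, $y=\T^k(2t^2-t)$, $k\ge2$;
\item[(j)] $x=t+1/t$, $y\in t\,\C[t]$,
$y(t)-y(1/t)=(t-1)^{2m+1}(t+1)^{2n+1}t^{-m-n-1}$, $0\le m\le n$, $n\ge1$;
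\item[(k)] $x=(t-1)^3t^{-2}$, $y=x^k(t-1)(t-4)t^{-1}$, $k\ge1$;
\item[(l)] $x=(t-1)^mt^{-pn}$, $y=(t-1)^kt^{-pl}$, $p\ge1$;
\item[(m)] $x=(t-1)^{pm}t^{-n}$, $y=(t-1)^{pk}t^{-l}$, $p\ge2$;
\item[(n)] $x=(t-1)^{2m}t^{-2n}$, $y=(t-1)^{2k}t^{-2l}$;
\item[(o)] $x=(t-1)^{4m}t^{1-2m}$, $y=x^k(t-1)^{2m}(t+1)t^{-m}$,
$m\ge1$, $k\ge0$;
\item[(p)] $x=(t-1)^4t^{-3}$, $y=x^k(t-1)^2(t-3)t^{-2}$, $k\ge0$;
\item[(q)] $x=(t-1)^{4m-2}t^{1-2m}$, $y=x^k(t-1)^{2m-1}(t+1)t^{-m}$,
$m\ge2$, $k\ge0$;
\item[(r)] $x=(t-1)^6t^{-3}$, $y=x^k(t-1)^3(t+e^{\pi i/3})t^{-2}$, $k\ge0$;
\item[(s)] $x=t^{2n}(t^2+\sqrt2t+1)$, $y=t^{-2n-4}(t^2-\sqrt2t+1)$, $n\ge1$;
\item[(t)] $x=t^4(t^2+t+\frac23)$, $y=t^{-8}(t^2-t+\frac13)$;
\item[(u)] $x=(t-1)^2(t+2)t^{-1}$, $y=(t-1)^4(t+\frac12)t^{-2}$;
\item[(v)] $x=(t-1)^2(t+4+2\sqrt5)t^{-1}$,
$y=(t-1)^4(t+\frac{11+5\sqrt5}4)t^{-2}$;
\item[(w)] $x=(t-1)^2(t+2)t^{-1}$, $y=(t-1)^2(t+\frac12)t^{-2}$;
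\item[(o$'$)] $x=(t-1)^{4m+2}t^{-2m}$, $y=x^k(t-1)^{2m}(t+1)t^{-m}$,
$m,k\ge1$;
\item[(q$'$)] $x=(t-1)^{4m}t^{-2m}$, $y=x^k(t-1)^{2m-1}(t+1)t^{-m}$,
$m,k\ge1$;
\item[(u$'$)] $x=(t-1)^6t^{-2}$, $y=x^k(t-1)^2(t+2)t^{-1}$, $k\ge1$.
\end{itemize}
\emph{In} (c)--(f) \emph{we have $k,m\ge1$ and $n\ge2$. In} (l)--(n)
\emph{we have $ml-nk=1$, and both $x$ and $y$ are of the form
$(t-1)^it^{-j}$ with $i\ge3$, $0\le j\le i$.}

\smallskip
2. \emph{Two different curves of the list are equivalent only in these
cases:}
\begin{itemize}
\item \emph{both belong to} (a), \emph{and they differ by rescaling $t,x,y$
or are $(t^m,t^{-n})$ and $(t^n,t^{-m})$;}
\item \emph{both belong to} (l)--(n), \emph{and they are joined by the moves
$x\leftrightarrow y$, $t\to1/t$, $y\to\pm y\pm x^j$ through pairs of
monomials in $t$ and $t-1$, taken up to sign.}
\end{itemize}

\head{Commentary.} The missing series are (o$'$), (q$'$) and (u$'$). Let us
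check that they consist of regular annuli. In each of them $x=z^2$ and
$y=z^{2k+1}M$, where $M=(t+c)/(t-1)$ and $c=1,1,2$ respectively. A double
point requires $M(t')=-M(t)$ and $z(t')=-z(t)\ne0$. For $c=1$ the first
equation gives $t'=1/t$. But $z(1/t)=-z(t)/t$ in (o$'$) and $z(1/t)=z(t)$ in
(q$'$). In (u$'$) we have $27/z=M^3-3M+2$, whose values at $M$ and $-M$ add
up to $4$. So there are no double points.

The only cusp is at $t=1$. By (2.3), the regularity condition (2.10) reduces
to $\nu_1'+\nu_{\inf}\le1$. In (o$'$) and (q$'$) we have $\nu'_1=0$, and
$\nu_{\inf}=1$ because the expansions at the two ends agree in the leading
term only. In (u$'$) we have $\nu'_1=1$ and $\nu_{\inf}=0$. For example,
\[
x=(t-1)^6t^{-2},\qquad y=(t-1)^8(t+2)t^{-3}
\]
has a cusp with characteristic $(6;8,11)$, and both sides of (2.10) equal
$11$. No curve listed in [BZII] has such a cusp. The three series are lost
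in subcase B.2(ii) of [BZII, 5.II], where $q>p$ is still used after $y$ has
been divided by a power of $x$.

To remove repetitions we have narrowed the ranges in (e)--(i) and (l)--(n).
For instance, $x\leftrightarrow y$, $t\to1/(2t)$ turns (h) with $k=1$ into
(g) with $k=2$.

\medskip
Curves homeomorphic to $\C$ were classified by Abhyankar and Moh [AbMo],
Suzuki [Su], and Zaidenberg and Lin [ZaLi]. For smooth annuli there are
results that do not assume regularity. Kaliman [Ka] treated fibres of
rational polynomials, Cassou-Nogu\`es, Koras and Russell [CKR] classified
the annuli with a good asymptote, and Koras, Palka and Russell [KPR] studied
the other ones. Weaker forms of the regularity inequality are proved in
[BZIII] and applied in [BZIV]. We make no claim about irregular annuli. We
know of no proof of the regular classification besides [BZII], and of no
earlier record of the three series. Our references to [BZII] concern its
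arXiv version; the number of cases quoted in [BZIV] is unchanged.

The comparison of hidden double points with codimensions, the bound
$\mu\le n\nu$, the reserve and the transformations $y\to xy$ and $\T$ are
due to [BZI], [BZII]. So is Lemma 3.1, whose first case goes back to [Ka].
Measuring a cusp with a transversal coordinate follows Orevkov [Or] and
[BZIV], where the reserve also appears in factored form. Everything we need
from these papers is proved below.

The simplification comes from removing a line that meets the annulus in one
point. What remains is a sphere with three punctures in $\C^*\times\C$.
Regularity then becomes an inequality which is invariant under
$y\to x^ky+g(x)$ and does not depend on which puncture was the finite point.
A single computation (Proposition 3.3) therefore gives eighteen of the
series. The remaining annuli are found in Section 4, and part 2 of the
theorem is proved in Section 5.

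\section{Estimates for germs and annuli}

\textbf{2.I. Germs.} A \emph{germ} $\Gamma$ consists of one or two distinct
branches, each given by a Puiseux series $y=\sum c_\gamma x^\gamma$,
$\gamma\in\frac1{n_i}\Z$, with $n_i$ minimal. Its \emph{degree} is
$d=\sum n_i$. Suppose first that no negative exponents occur.

\stat{2.1}{Definition} An exponent $\gamma\in\frac1{n_i}\Z_{\ge0}$ of a
branch is \emph{free} if it is an integer combination of $1$ and of the
exponents $\gamma'\le\gamma$ with $c_{\gamma'}\ne0$. The \emph{codimension}
$\nu$ of the branch is the number of non-free exponents, that is, of
vanishing essential Puiseux coefficients. For two branches
$\nu=\nu_1+\nu_2+\nu_{\tan}$. Here $\nu_{\tan}$ counts the free exponents
below the first exponent at which the two series differ, the roots of $x$
being chosen to make this exponent maximal.

\medskip
Let $\delta$ be the delta invariant of $\Gamma$, summed over the centres if
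there are two. If $y_1,\dots,y_d$ are all the conjugate series, the
classical discriminant formula (see [Wa]) reads
\begin{equation}
2\delta=\sum_{i\ne j}\operatorname{ord}_x(y_i-y_j)-\sum(n_i-1).\tag{2.2}
\end{equation}
Adding a polynomial in $x$ to $y$ changes neither $\nu$ nor $\delta$.
Multiplying $y$ by $x$ adds $d-1$ to $\nu$ and $d(d-1)$ to $2\delta$. We use
this rule to define $\nu$ for series with poles. Then $\nu$ may be negative,
and it is unchanged by adding Laurent polynomials in $x$.

Let $h_i/n_i$ be the leading exponents. Suppose they all equal $h/d$, and
put $d'=\gcd(d,h)$. The \emph{reduced germ} $\Gamma'$ is $\Gamma$ written in
the variables $x'=x^{d'/d}$, $y'=y/x^{h/d}$. The roots are chosen so that
the two constant terms of $y'$ agree, if this is possible. The degree of
$\Gamma'$ is $d'$. We put $\nu'=\nu(\Gamma')$ and
$\delta'=\delta(\Gamma')$. If the leading exponents differ, $\nu'$ and
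$\delta'$ denote the sums over the two branches. In all cases, counting the
exponents below the leading ones gives
\begin{equation}
\nu=\sum h_i-\lceil\max h_i/n_i\rceil+\nu'.\tag{2.3}
\end{equation}

We shall use two properties of a single branch. First, $\nu'=\delta'=0$ if
$y'-y'(0)$ is a local parameter. Second, $\nu'$ is symmetric in $x$ and $y$
when each has a zero or a pole. (At a pole we expand in powers of the
reciprocal.) This is the classical inversion formula. Indeed, write
$x=\tau^n$, $y=\phi(\tau)^h$. Then $\nu'$ depends only on the orders of
$\phi(\zeta\tau)-\zeta\phi(\tau)$ for $\zeta^{\gcd(n,h)}=1$, and these
orders are the same for the inverse series of $\phi$.

\stat{2.4}{Lemma} \emph{For a germ without poles, $2\delta\le d\nu$. If the
leading exponents all equal $h/d\notin\Z$, and $\bar h$ is the remainder of
$h$ modulo $d$, then}
\begin{equation}
d\nu-2\delta\ge(\bar h-d')+(d-d')\nu'.\tag{2.5}
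\end{equation}
\pf In the situation of (2.5), formula (2.2) gives
$2\delta=(d-1)h-d+d'+2\delta'$. By (2.3), the two sides of (2.5) therefore
differ by $d'\nu'-2\delta'$. So it suffices to prove the first assertion. We
use induction on $d$, the case $d=1$ being trivial.

The change $y\to(y-c)/x$ preserves $d\nu-2\delta$. Apply it as long as no
pole appears. If we arrive at two branches with different centres, both
$\nu$ and $\delta$ are additive and we are done. Otherwise put the centre at
$0$. If the leading exponents are equal, they lie in $(0,1)$, and the
computation above applies with $\bar h\ge d'$ and $d'<d$.

There remains the case $0<h_1/n_1<\min(1,h_2/n_2)$. Here
$\nu=\nu_1+\nu_2+1$ and $\delta=\delta_1+\delta_2+n_2h_1$. Also
$\nu_1+1\ge h_1$ and $\nu_2+1>n_2h_1/n_1$. Hence
\[
d\nu=n_1\nu_1+n_2\nu_2+n_2(\nu_1+1)+n_1(\nu_2+1)\ge2\delta.\qquad\Box
\]

\head{2.II. Lattice polygons.} The \emph{length} $|P|$ of a nonzero vector
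$P\in\Z^2$ is the greatest common divisor of its entries. Put
$\D(P,R)=|\det(P,R)|-|P|-|R|+1$.

\stat{2.6}{Lemma} \emph{Let $P=(u,\alpha)$ and $R=(v,\beta)$, where $u,v>0$
and $\alpha/u<\beta/v$. If $j$ integers lie strictly between these slopes,
then $\D\ge j(u+v-1)$. If $\D=0$, the slopes are Farey neighbours.}
\pf The determinant is a positive multiple of $|P||R|\ge|P|+|R|-1$. This
settles the case $j=0$ and the last assertion. For $j\ge1$, shear so that
the integers are $1,\dots,j$. Then
\[
\det(P,R)=u(\beta-jv)+v(u-\alpha)+(j-1)uv\ge u|R|+v|P|+(j-1)(u+v-1).
\]
Finally, $(u-1)|R|+(v-1)|P|+1\ge u+v-1$. \qed

\medskip
Let $C$ be a rational curve on a smooth projective toric surface, not
contained in the boundary. Multiply each primitive vector of the fan by the
intersection number of $C$ with the corresponding divisor. The resulting
vectors are the sides of a convex polygon, with area $C^2/2$ and lattice
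perimeter $-K\cdot C$ (see [Fu]). By adjunction,
\begin{equation}
\sum2\delta=2\,\mathrm{area}-\mathrm{perimeter}+2,\tag{2.7}
\end{equation}
where the sum runs over the singular points of $C$. Suppose that the fan
contains the ray through the order vector
$(\operatorname{ord}x,\operatorname{ord}y)$ of a branch. Then $x',y'$ are
local coordinates at the centre of this branch. So such branches contribute
$2\delta'$ to (2.7).

\stat{2.8}{Lemma} \emph{Let $x,y$ be monomials in $t^{\pm1},(t-1)^{\pm1}$
which embed $\C\setminus\{0,1\}$ injectively and have nonzero order vectors
at $0,1,\infty$. Let $g_1\ge g_2\ge g_3$ be the lengths of these vectors,
and $\Delta$ the absolute determinant of any two. Then
$\Delta=g_1+g_2+g_3-2$, and $(g_1,g_2,g_3)$ is $(\Delta,1,1)$ or $(2,2,2)$.}
\pf If $\Delta=0$, then $x$ and $y$ are powers of one function of degree at
least $2$. So $\Delta\ne0$. Then $dx/x$ and $dy/y$ have no common zero in
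$\C\setminus\{0,1\}$. At each puncture $y'$ is a nonzero power of a M\"obius
function, so $\delta'=0$. Now (2.7) gives the formula for $\Delta$. Since
$g_1g_2\mid\Delta$, we get $(g_1-1)(g_2-1)\le g_3-1$, which leaves the two
stated cases. \qed

\medskip
Thus a monomial annulus with a cusp at $t=1$ has one of the forms (l), (m),
(n), after $x\leftrightarrow y$ and $t\to1/t$ if necessary.

\head{2.III. Regularity.} Let $p,q$ be the pole orders of $x,y$ at
$t=\infty$, and $r,s$ their pole orders at $t=0$. A zero counts as a pole of
negative order. Put
\[
a=p+r,\quad b=q+s,\quad p'=\gcd(p,q),\quad r'=\gcd(r,s),\quad
\D=|ps-qr|-p'-r'+1.
\]
The \emph{handsome} parametrizations of [BZII] are of four types, denoted
there by $\binom++$, $\binom{-+}{+-}$, $\binom-+$, $\binom--$. We attach a
number $\eta$ to each.
\begin{itemize}
\item[I.] $0<p<q$, $0<r<s$, $r'\le p'$, $\min(q/p,s/r)\notin\Z$, and
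$r\ge p$ if $p\mid q$. Here $k=\lfloor\min(q/p,s/r)\rfloor$ and $\eta=2+k$.
\item[II.] $0<q<p$, $0<r<s$, $a\le b$, $s\ge q$ if $q\mid p$, and $p\ge r$
if $r\mid s$. Here $k=0$ and $\eta=2$.
\item[III.] $0<-r\le p$, $q,s>0$, $p\nmid q$, and $s\ge q$ if $q\mid p$.
Here $k=\lfloor q/p\rfloor$ and $\eta=1+k$.
\item[IV.] $0<-r\le p$, $0<-q\le s$, $a\le b$. Here $\eta=0$.
\end{itemize}
Let $\nu_\infty,\nu_0$ be the numbers $\nu'$ of the two ends. The ends are
\emph{parallel} if the type is I and $ps=qr$. In that case $\nu_{\inf}$ is
the number $\nu'$ of the germ formed by both ends. Otherwise
$\nu_{\inf}=\nu_0+\nu_\infty$. Define $\delta_0,\delta_\infty,\delta_{\inf}$
from $\delta'$ in the same way. For the $j$-th cusp, let $n_j$ be its
multiplicity. Let $\nu_j$ be its codimension, computed with respect to one
of $x,y$ that has order $n_j$ there.

\stat{2.9}{Definition} An annulus is \emph{regular} if it is equivalent to
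one with a handsome parametrization satisfying
\begin{equation}
\nu_{\inf}+\sum_j(n_j-2+\nu_j)\le\sigma:=a+b-1-\eta.\tag{2.10}
\end{equation}

This is the inequality (2.41) of [BZII], except that all cusps are measured
there with one prescribed coordinate. Suppose $x,y$ have orders $n\le h$ at
a cusp. By (2.3) the two possible counts are
$n+h-2+\nu'-\lceil h/n\rceil$ and $n+h-3+\nu'$. We use the smaller one, so
the condition of [BZII] implies ours.

For $a\ge1$, apply (2.7) to a toric completion of $\C^2$. The sides of the
polygon are $(a,0)$, $(0,b)$, $-(p,q)$, $-(r,s)$, and we get
\begin{equation}
G:=(a-1)(b-1)+\D=2\delta_{\inf}+\sum_j2\delta_j.\tag{2.11}
\end{equation}

\section{Annuli with a special coordinate}

\textbf{3.I. Powers of $t$ and coordinates of degree two.}

\stat{3.1}{Lemma} \emph{An annulus with a coordinate that is a power of $t$,
or has degree at most $2$, is equivalent to} (a), (b) \emph{or} (j).
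\pf Let $x=t^m$. For $\zeta^m=1$, $\zeta\ne1$, the function
$y(\zeta t)-y(t)$ has no zero in $\C^*$, so it is a nonzero monomial. Hence
for $m>1$ exactly one exponent of $y$ is not divisible by $m$, and it is
prime to $m$. This gives (a).

Otherwise we can take $x=t+1/t$ or $x=t(t-1)$, with the involution
$\iota(t)=1/t$ or $1-t$. The anti-invariant function $y-y\circ\iota$
determines $y$ modulo $\C[x]$. Where $t,\iota(t)\in\C^*$, it can vanish only
at fixed points of $\iota$. So it is proportional to the function in (j), or
to $(t-\frac12)^{2m+1}x^{-k}$ as in (b). The excluded parameters give curves
from (a), except that $(k,m)=(1,1)$ in (b) gives a curve from (j). \qed

\head{3.II. Curves with three punctures.} In this subsection
\[
x=t^u(t-1)^v,\qquad u,v\ge1,\qquad d=u+v\ge3,
\]
and $y$ is a regular function on $\C\setminus\{0,1\}$ such that $(x,y)$ is
injective there. The only critical point of $x$ in this set is the simple
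one $t^*=u/d$. So the only possible singularity is a cusp
$\mathbf A_{2\nu^*}$ at $t^*$; we put $\nu^*=0$ if there is none. Let
$\Gamma_0$ and $\Gamma_\infty$ be the germs over $x=0$ and $x=\infty$. Both
have degree $d$. Therefore
\begin{equation}
\Lambda=\nu(\Gamma_0)+\nu(\Gamma_\infty)+\nu^*\tag{3.2}
\end{equation}
is invariant under the changes $y\to cx^ky+g(x)$, where $c\ne0$, $k\in\Z$
and $g$ is a Laurent polynomial.

\stat{3.3}{Proposition} \emph{Let $\Lambda<0$. After such a change, and
possibly $t\to1-t$, the function $y$ is a polynomial with $0<\deg y<d$ which
either divides $x$ or appears in the table:}
\[
\begin{array}{llll}
&x&y\\ \hline
\text{(k)}&t^2(t-1)&t(3t-4)\\
\text{(p)}&t^3(t-1)&t(2t-3)\\
\text{(o)}&t^{2m-1}(t-1)^{2m+1}&t^{m-1}(t-1)^m(2t-1)&m\ge1\\
\text{(q)}&(t^2-t)^{2m-1}&(t^2-t)^{m-1}(2t-1)&m\ge2\\
\text{(r)}&(t^2-t)^3&(t^2-t)(t-\gamma)&\gamma^3=(\gamma-1)^3\\
\text{(o$'$)}&t^{2m}(t-1)^{2m+2}&t^m(t-1)^{m+1}(2t-1)&m\ge1\\
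\text{(q$'$)}&(t^2-t)^{2m}&(t^2-t)^m(2t-1)&m\ge1\\
\text{(u$'$)}&t^2(t-1)^4&t(t-1)^2(3t-2)
\end{array}
\]
\pf Multiply $y$ by a power of $x$ to make it a polynomial. Subtract a
polynomial in $x$ so that $d$ does not divide $e=\deg y$. As long as $x$
divides $y-y(0)$, replace $y$ by the quotient. After applying $t\to1-t$ if
necessary and subtracting $y(1)$, we have
\[
y=t^\alpha(t-1)^\beta Q(t),\quad 0\le\alpha<u,\quad\beta\ge1,\quad
\alpha/u\le\beta/v,\quad u\le v\ \text{ if }\alpha=0,
\]
with $Q$ monic and $Q(0)Q(1)\ne0$. Put $N=\deg Q$ and
$j=\lceil\beta/v\rceil-1$. Let $u',v',d'$ be the lengths of $(u,\alpha)$,
$(v,\beta)$, $(d,e)$; note that $u',d'\le d/2$. In this proof $\D$ refers to
the first two vectors. By (2.3), the hypothesis $\Lambda<0$ reads
\begin{equation}
L:=\nu'(\Gamma_0)+\nu'(\Gamma_\infty)+\nu^*\le N+j-\lfloor e/d\rfloor.
\tag{3.4}
\end{equation}
Formula (2.7), for the sides $(u,\alpha)$, $(v,\beta)$, $(0,N)$, $-(d,e)$,
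gives
\begin{equation}
H:=\D+N(d-1)-d'+1=2\delta'(\Gamma_0)+2\delta'(\Gamma_\infty)+2\nu^*.
\tag{3.5}
\end{equation}
By Lemma 2.4, $H$ is at most the sum of the \emph{weights} of the units in
$L$. The weights are $u'$, $v'$, $d'$, $2$ at $t=0,1,\infty,t^*$. If
$\alpha/u=\beta/v$, the first two are replaced by one weight $u'+v'$.

\case{Case A: $N=0$.} Lemma 2.8 gives $\alpha/u<\beta/v$ and $\D=d'-1<d-1$.
So $j=0$ by Lemma 2.6, and $y$ is a proper divisor of $x$.

\case{Case B: $N\ge1$ and $\alpha/u<\beta/v$.} Let $W$ be the largest
weight, so that $d'\le W\le d-1$. By Lemma 2.6,
\begin{equation}
(N+j)(d-1)-d'+1\le H\le W(N+j-\lfloor e/d\rfloor).\tag{3.6}
\end{equation}
Hence $e<d$. If $d=3$, then $\alpha=0$, $u=\beta=N=1$, $u'=v'=d'=1$ and
$H=2$. So there is a cusp at $t^*$, which gives row (k). Let $d\ge4$.

Suppose $v'>d/2$. Then $W=v'=v=\beta$, $j=0$ and $u-\alpha>N$. Since
$u'\le u-\alpha$, we have $\D\ge(v-1)(u-\alpha-1)\ge(v-1)N$. This gives
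$H>vN$, contrary to (3.6).

So $W\le d/2$. Now (3.6) forces $N=1$, $j=\D=0$ and $H=d'=e=d/2$. Thus
$Q=t-\gamma$, and $L$ consists of one unit, of weight $d/2$. It does not lie
at $t=1$, because $v'\le\beta<e$.

If it lies at $t^*$, then $d=4$, $\alpha=0$, and $y$ is quadratic with
critical point $t^*$. For $u=2$ both $x$ and $y$ would be invariant under
$t\to1-t$. For $u=1$ we get row (p).

If it lies at $t=0$, then $u'=d/2$, so $\alpha=0$ and $u=v=\beta+1$. Then
$0=\D=u(u-2)$, and $y$ is quadratic with critical point $0$. Thus $y+1=t^2$
divides $x$.

Let it lie at $\infty$, and put $i=v-2\beta$, so that $u-2\alpha=2-i$. The
expansion of $y^2/x=t^{i-2}(t-1)^{-i}(t-\gamma)^2$ has no term $1/t$. Hence
$i=2\gamma\ne0,2$. Also $i>2$ would contradict $\alpha/u<\beta/v$. If $i<0$,
then $\frac12$ lies strictly between the two slopes. As they are Farey
neighbours, they are $0$ and $1$. But then $\beta=v\ge d/2=e$, which is
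false. So $i=1$ and $0=\D=(v-u)/2-1$. This is row (o).

\case{Case C: $N\ge1$ and $\alpha/u=\beta/v$.} Here $j=0$, $x=z^f$ and
$y=z^hQ$, where $z=t^{u'}(t-1)^{v'}$ and $0<h<f$ are coprime. Put $w=u'+v'$.
Then $d=fw$, $\D=1-w$, and all weights are at most $d/2$. If $N\ge2$, the
inequality $H\le Nd/2$ forces $N=2$ and $w=d'=d/2$. Then $d/2$ divides both
$e$ and $e-2=hw$, so $d=4=e$, which is excluded.

So $Q=t-\gamma$, $e=hw+1<d$ and $d'\mid f$. We have
\[
H=(f-1)w+1-d'\ge(f-1)(w-1)>0,
\]
whence $L=1$. There is no cusp, since $t^*$ is critical for $z$ but not for
$y$. Also $\nu'=0$ for each of the branches at $0$ and $1$, where
$y'=t-\gamma$. Two possibilities remain.

\emph{The unit is a tangency in $\Gamma_0'$.} Then $\gamma^f=(\gamma-1)^f$
and $H\le w$. So either $(f,w,d')=(3,2,3)$, which is row (r), or $f=2$ and
$\gamma=\frac12$. In the latter case injectivity means that
$z(1-t)/z(t)=((1-t)/t)^{u'-v'}$ omits the value $-1$. The function $(1-t)/t$
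omits only $0,\infty,-1$. Hence $|u'-v'|\le1$, which gives rows (o$'$) and
(q$'$).

\emph{The unit lies at $\infty$.} Then $(t-\gamma)^w/z$ has no term $1/t$,
so $\gamma=v'/w$. The inequality $H\le d'$ gives $d'=f$ and
$(f-1)(w-2)\le1$. If $w=2$, then $f=e=2h+1$, which is row (q). Otherwise
$(f,w)=(2,3)$, which is row (u$'$). \qed

\stat{3.7}{Remark} The powers $1,t,\dots,t^{d-1}$ form a basis of $\C(t)$
over $\C(x)$. Hence a function $x^ky+g(x)$, with $y$ a polynomial and
$0<\deg y<d$, determines $k$, and determines $y$ up to a constant.

\head{3.III. Back to the plane.}

\stat{3.8}{Proposition} \emph{Consider a handsome parametrization satisfying}
(2.10). \emph{It is equivalent to a curve of the list if either}
\begin{itemize}
\item[(A)] \emph{it has a cusp of multiplicity $a$ in Types} I, II,
\emph{or of multiplicity $b$ in Type} III; \emph{or}
\item[(B)] $a=1$.
\end{itemize}
\pf By Lemma 3.1 we can assume that $x$ and $y$ have degree at least $3$.

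(A) Put the cusp at $t=1$. After a translation, one coordinate is
$X=(t-1)^dt^{-u}$ with $0<u<d$, and $d$ is the multiplicity. Call the other
coordinate $Y$. In the parameter $T=t/(t-1)$, the pair $(1/X,Y)$ is as in
3.II. The germ over $X=0$ has codimension $\nu_1$. By (2.3), the germ over
$X=\infty$ has codimension $\nu_{\inf}-b+k$ in Types I, II, and at most
$\nu_{\inf}-a-1$ in Type III. In all cases (2.10) gives $\Lambda\le-1$.

Therefore $Y=cX^{i+1}y_0(T)+g(X)$, with $y_0$ as in Proposition 3.3. The
function $Y$ is regular at the cusp, and the multiplicity is $d$. So $g$ is
a polynomial and $i\ge1$. The substitution $T=t/(t-1)$ turns each row of the
table into the series with the same name. A divisor $y_0$ of $1/X$ gives
(l)--(n), by Lemma 2.8.

(B) Here $x=t^\rho(t-1)$ and $p=\rho+1$. If also $b=1$, we may assume
$p\le s$, using $x\leftrightarrow y$, $t\to1/t$. By (2.3),
\[
\Lambda=(\nu_0-s)+(\nu_\infty-q+\lfloor q/p\rfloor)+\nu^*.
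\]
This is at most $-1$ by (2.10), both in Type III and in Type IV. So, up to a
factor, $y=x^{-i}y_0+g(x)$. Since $y$ is regular at $1$ and has a pole at
$0$, we have $i\ge1$ and $y\equiv\T^iy_0$ modulo $\C[x]$.

In the table, $x$ has a simple zero only in rows (k), (p), and (o) with
$m=1$. They give (g), (h), (i). A divisor of $x$ is $t^n$ or $xt^{-n}$ with
$1\le n\le\rho$. Lemma 2.8, applied to $(x,t^{\pm n})$, shows that $n$
divides $\rho$ or $\rho+1$. Since
\[
\T(xt^{-n})=t^{-n},\qquad\T t=t^{-\rho},\qquad\T t^{-1}=-t^{-\rho-1},
\]
either $\T^iy_0$ is a power of $t$, or we get (c)--(f). Finally, for the
values $k=1$ excluded in (e)--(i), $\T y_0$ is a linear polynomial divided
by $t^\rho$. In Types III and IV the order $q$ is not a non-negative
multiple of $p$, so $y=\T y_0$. Then $b=1$ and $s<p$, contrary to our
choice. \qed

\section{The remaining annuli}

Fix a handsome parametrization satisfying (2.10). By Section 3 we may assume
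that $a\ge2$, that $x$ and $y$ have degree at least $3$, and that condition
(A) fails. Let $n$ be the largest multiplicity of a point of the curve. Put
$w=p'+r'$ if the ends are parallel, and $w=\max(p',r')$ otherwise. Let
$\epsilon\ge0$ be the difference between the two sides of (2.10). By Lemma
2.4, $2\delta_{\inf}\le w\nu_{\inf}$ and $2\delta_j\le n_j\nu_j$. In Type II
the integer $1$ separates the slopes, so $\D\ge a-1$ by Lemma 2.6.

\head{4.I. The case $n\le w$.} Here $G\le w\sigma$.

\case{Types I and II.} Handsomeness gives $b\ge a\ge2w$, and $G\le w\sigma$
reads
\[
(a-1-w)(b-1-w)+\D\le w(w+1-\eta).
\]
Hence $\D\le(3-\eta)w-1$. This is impossible unless the ends are parallel.
In that case $\D=1-w$ and $b\ge3w$, so the left side is at least
$2(w-1)^2>w(w-2)$. There are no such annuli.

\case{Type III.} Here $\sigma\le a+b-2$ and $ps-qr=as+b|r|$. If $w=r'$, then
$s,|r|\ge w$, so $G>w\sigma$. If $w=p'$, then $p,b\ge2w$ by handsomeness,
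$\sigma\le p+b-3$, and
\[
G=(p-1)b+a(s-1)+2-p'-r'\ge(p-1)b+1-w.
\]
Hence $G-w\sigma\ge(p-1-w)(b-w)-w^2+w+1>0$. Again there are no such annuli.

\case{Type IV.} By symmetry, dropping the condition $a\le b$, we may assume
$w=p'$ and $a,b\ge2$. The reserve is
\[
S=w\sigma-G=r'-1-(a-1)(b-1)-a(|q|-w)-b(p-w)\ge0.
\]
Since $r'\le w$, we get $p=|q|=w$. Then $r'$ divides $N:=a+b=r+s$, and
$w-r'\ge a$. Moreover $r'\ge(a-1)(b-1)+1\ge N/2$. So either $a=b=r'=2$ and
$S=0$, or $r'=N$, $w\ge6$ and $S=2-(a-2)(b-2)\le2$.

A cusp would contribute at least $w-2>S$ to the reserve, and so would a
positive $\epsilon$. Hence $\nu_0+\nu_\infty=N-1$ and
$S\ge(w\nu_\infty-2\delta_\infty)+(w-r')\nu_0$.

Write $xy=1+ct^{-l}+\cdots$ at infinity, with $c\ne0$ and $l\le N$. If
$l\ge w$, then $l=N=4$. If $l<w$, apply (2.5) to the branch $(1/x,xy-1)$.
Its number $\nu'$ vanishes, because $w/2>S$. So $\nu_\infty=l-1$,
$\nu_0=N-l$, and
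\[
2\ge S\ge l-\gcd(l,w)+(w-r')(N-l).
\]

Suppose $l=N$. If $r'=N$, then $\gcd(l,w)=\gcd(a,b)\le N/2$. So $N=4$ in all
cases, and $r,s$ are even. The quadratic factors of $x$ and $y$ have product
$t^4+c$. They are not both even functions, by injectivity. This gives (s).

Suppose $l<N$. Then $w=N+2$, and $l=N-1$ divides $w$. So $N=4$, $w=6$, $l=3$
and $\nu_0=1$. The condition $l=3$ gives, after rescaling,
$x=t^4(t^2+t+c)$ and $y=t^{-8}(t^2-t+1-c)$ for some $c$. The condition
$\nu_0=1$ says that $x^2y$ has no term linear in $t$. So $c=\frac23$, which
is (t).

\head{4.II. The case $n>w$.} Put a cusp of multiplicity $n$ at $t=1$. Let
$h$ be its first characteristic exponent, $\bar h$ the remainder of $h$
modulo $n$, and $n'=\gcd(n,h)$. Let $\nu_1'$ be its number $\nu'$ once the
terms of order below $h$ have been subtracted. Now the reserve is
\begin{equation}
S=n(\sigma+2-n)-G=(3-\eta)n-\D-(a-1-n)(b-1-n).\tag{4.1}
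\end{equation}
By (2.11) and Lemma 2.4,
\begin{equation}
S\ge(\bar h-n')+(n-n')\nu_1'+(n-w)\nu_{\inf}
+\sum_{j\ge2}\bigl[n(n_j-2)+(n-n_j)\nu_j\bigr]+n\epsilon.\tag{4.2}
\end{equation}
In particular $S\ge0$. If $S=0$ and $n\ge3$, there is no other cusp and
$\nu_1'=\nu_{\inf}=\epsilon=0$. Then (2.3) gives
\begin{equation}
h-\lceil h/n\rceil=\sigma+2-n.\tag{4.3}
\end{equation}

We shall use (4.3) as follows. One of $x,y$ has order $n$ at the cusp.
Subtracting from the other a polynomial of degree less than $i$ in the
first, we get a nonzero function $F_i$ which vanishes at $t=1$ to order at
least $\min(h,in)$. Thus $\min(h,in)\le\deg F_i$.

\case{Type IV.} Here $n\le a+1$, so $n(\sigma+2-n)\le(a+1)b$. But
$ps-qr=ab+a|q|+b|r|$ gives $G\ge2ab$. So $S<0$, a contradiction.

\case{Type III.} Here $n\le a+1$ and $n\le b-1$. Formula (4.1) can be
rewritten as
\begin{align*}
-S={}&(a+1-n)(b-1-k-n)+\bigl[(k+1)p-q-p'\bigr]\\
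&+\bigl[(a-1)(s-1)+(b-1-k)(|r|-1)-(r'-1)\bigr].
\end{align*}
Since $b\ge kp+2$, all three summands are non-negative. So they vanish.
Hence $S=0$, $s=|r|=1$, $p=a+1$, $q=(k+1)p-p'$, and either $n=p$, or $k=0$
and $n=q$.

If $n=p$, then $x=(t-1)^p$ up to a constant. By (4.3),
$h-\lceil h/n\rceil=q-k$, so $h>q$. The function $F_{k+1}$ has degree $q+1$
and therefore equals $(t-1)^{q+1}/t$. We are in (l)--(n).

Let $n=q$ and $p=q+p'$. Here $p'$ is a proper divisor of $q$, since $n>w$.
If $n\ge3$, then (4.3) gives $h\ge p+2$, and also $2n\ge p+2$. This
contradicts $\deg F_2\le p+1$. So $n=2$ and $(p,q,r,s)=(3,2,-1,1)$.

\case{Type II.} Since $n\le a-1\le\D$ and $a\le b$, formula (4.1) gives
$n=a-1=\D$ and $S=0$. Lemma 2.6, with $x$ and $y$ interchanged, also gives
$\D\ge b-1$. So $a=b$, that is, $p-q=s-r=:i$. Then $\D\ge ia-2i+1$, whence
$i=1$. If $n\ge3$, then (4.3) gives $h\ge n+3$, whereas
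$\deg F_2\le p+s=n+2$. So $n=2$ and $(p,q,r,s)=(2,1,1,2)$.

\case{Type I.} Here $n\le a-1$ and $b\ge a+2$. If the ends are not parallel,
(4.1) gives $k=1$, $n=a-1$ and $S=\D=0$. If they are parallel, then
$\D=1-w$ and $b\ge a+w$, so (4.1) gives $k=1$, $n=a-1\ge2w-1$ and $S=w-1$.
In both cases $q\le2p$ and $s\le2r$; in the first case this follows from
Lemma 2.6. If $n=2$, we get $(p,q,r,s)=(2,3,1,2)$ up to $t\to1/t$. Let
$n\ge3$.

Suppose that (4.3) holds. It reads $h-\lceil h/n\rceil=b-1$, so $h>b$. Then
$x$ has order $n$ at the cusp. Up to a constant,
$x=(t-1)^n(t+\alpha)t^{-r}$ with $\alpha\ne0,-1$. From $\deg F_2=b$ we get
$2n\le b$. From $\deg F_3\le2n+2<3n$ we get $h\le2n+2$. Hence $b=2n$ and
$h=2n+2$, and we may replace $y$ by $F_2=(t-1)^{2n}t^{-s}$. The function
$y/x^2=t^{2r-s}(t+\alpha)^{-2}$ is critical at $t=1$, so
$2r-s=2/(1+\alpha)$. Since $(2p-q)+(2r-s)=2$, we find $\alpha=1$, $q=2p-1$
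and $s=2r-1$. Then $\D=|p-r|-1\le0$. This gives (o) or (q) with $k=0$.

Suppose that (4.3) fails, so the ends are parallel. We have $n-n'>S$ and
$n-2\ge n-w\ge S$. Therefore (4.2) leaves one possibility:
\[
\nu_{\inf}+\sum_{j\ge2}\nu_j=1,\qquad n=2w-1,\qquad\bar h=n',\qquad
h-\lceil h/n\rceil=b-2.
\]
Here $a=2w$ and $b=3w$. For $w\ge3$ we get $h=3w$, and $\bar h=w+1$ does not
divide $n$. So $w=2$, $n=3$ and $h=7$. As before, we can take
$x=(t-1)^3(t+\alpha)t^{-2}$ and $y=(t-1)^6t^{-3}$. A second cusp would lie
at $t=-1$ and force $\alpha=-1$. So $\nu_{\inf}=1$, and $x^3/y^2$ takes the
same value at both ends. Hence $\alpha^3=-1$. The two roots
$e^{\pm\pi i/3}$ are interchanged by $t\to1/t$, and we get (r) with $k=0$.

\head{4.III. The three cases with $n=2$.} In each case one coordinate $z$
has pole orders $(2,1)$ at $(\infty,0)$. The other, which we now call $y$,
has pole orders $(3,2)$, $(1,2)$ or $(3,-1)$ in Types I, II, III
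respectively. With a cusp at $t=1$, we can take $z=(t-1)^2(t+\alpha)/t$,
where $\alpha\ne0$.

If $t,t',\omega$ form a fibre of $z$, then $t+t'=2-\alpha-\omega$ and
$tt'=-\alpha/\omega$. We have $t=t'$ exactly when $\omega$ is a root of
\[
(\omega+\alpha)\bigl(\omega^2+(\alpha-4)\omega+4\bigr).
\]
Call these roots $\omega_1=-\alpha$, $\omega_2$, $\omega_3$. Put
$\Phi(\omega)=\omega\,(y(t)-y(t'))/(t-t')$ and $A=\alpha-2$. The monomials
$t^3,t^2,t,t^{-1},t^{-2}$ contribute to $\Phi$ the polynomials
\[
\omega(\omega+A)^2+\alpha,\quad-\omega(\omega+A),\quad\omega,\quad
\omega^2/\alpha,\quad\omega^3(\omega+A)/\alpha^2.
\]
Hence $\Phi=\sum_{i\le4}f_i\omega^i$ with $f_0=\alpha(f_3-Af_4)$. So $\Phi$
has four nonzero roots $\theta_i$ in Type I and three in Types II and III.
They satisfy
\[
\text{I: }\prod\theta_i=\alpha\Bigl(2-\alpha-\sum\theta_i\Bigr),\qquad
\text{II: }\sum\theta_i=2-\alpha,\qquad
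\text{III: }\prod\theta_i=-\alpha.
\]
By injectivity, each $\theta_i$ is one of the $\omega_j$. Choose the cusp at
$t=1$ so that $\omega_1$ occurs most often. Then $\alpha\ne-1$. Indeed, for
$\alpha=-1$ there are only two distinct $\omega_j$, so $\omega_1=1$ is a
multiple root of
$\Phi/\omega=\dot y(1)-\frac12\ddot y(1)(\omega-1)+\cdots$. The cusp would
then have multiplicity $3$.

We substitute each pattern of multiplicities of
$(\omega_1,\omega_2,\omega_3)$ and cancel the nonzero factors $\alpha$,
$\alpha+1$, $\omega_2-1$. Together with
$\omega_2^2+(\alpha-4)\omega_2+4=0$ this gives:
\[
\begin{array}{lllll}
\text{Type}&\text{pattern}&\text{equation}&\alpha\ne0,-1&\text{cusps}\\
\hline
\text{I}&(4,0,0)&\alpha=2&2&\mathbf A_8\\
&(3,1,0)&(1-\alpha)\omega_2=2&\text{none}\\
&(2,2,0)&\alpha(\omega_2+1)=-2&4\pm2\sqrt5&2\mathbf A_4\\
&(2,1,1)&\text{impossible}\\
\text{II}&(3,0,0)&\text{impossible}\\
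&(2,1,0)&\omega_2=\alpha+2&\text{none}\\
&(1,1,1)&\alpha=2&2&3\mathbf A_2\\
\text{III}&(3,0,0)&\alpha=1&1&\mathbf A_6\\
&(2,1,0)&\alpha\omega_2=-1&-1/3&\mathbf A_4+\mathbf A_2\\
&(1,1,1)&\text{impossible}
\end{array}
\]

In Type III we may replace $y$ by $F_2=(t-1)^4/t$. We get (o) with $m=1$,
$k=0$ and, after $t\to1/t$, (p) with $k=0$. In Type II the cusps lie at the
cube roots of unity, so $\dot y=1-t^{-3}$, which is (w).

In Type I we may take $y=(t-1)^4(t+\beta)t^{-2}$. The derivative of $y/z^2$
vanishes only at $t=\alpha-2\beta$. For $\mathbf A_8$ this point must be
$1$, which gives (u). For $2\mathbf A_4$ it must be the second cusp
$t_2=(2-\alpha-\omega_2)/2=-(3\pm\sqrt5)/2$. Rescaling $t_2$ to $1$ replaces
$\alpha$ by $\alpha/t_2^3\ne\alpha$. So we may take the upper sign, and we
get (v).

This proves part 1 of the Main Theorem. \qed

\section{Equivalences within the list}

We use a standard form of the Jung--van der Kulk theorem (see [McWa]). Let
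$g(x,y)$ be a coordinate, $A=\deg_xg$ and $B=\deg_yg$. If $AB=0$, then $g$
is an affine function of $x$ or of $y$. Otherwise the Newton polygon of $g$,
with the origin included, is the triangle with vertices $(0,0)$, $(A,0)$,
$(0,B)$, and one of $A,B$ divides the other.

At an end with pole orders $(p,q)$, the pole order of $g$ is therefore
$\max(Ap,Bq)$, unless $Ap=Bq>0$. We call this exception a
\emph{cancellation}. It requires that one of $p,q$ be a positive multiple of
the other. Count coordinates up to affine functions. It follows that at most
one coordinate is bounded at a given end. Moreover, if $q,r<0$, every
coordinate other than $x,y$ has two poles and degree at least $p+s$.

\head{5.I. Curves with multiplicities at most two.} These are (a)--(j), (s),
(t) and the five curves of 4.III.

\emph{The five curves} are singular and differ from one another in their
cusps. Only (w) has three cusps. The other four have pole orders $2$ and $3$
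at one end, so all their coordinates have a pole there and have degree at
least $3$. This separates them from (b)--(j), (s), (t).

\emph{The curves} (c)--(i), (s), (t) have $q,r<0$, so the pair $\{x,y\}$ is
canonical. In (s) and (t) we have $a=b=2$. In (c)--(i) we have $a=1$ and
$s>p$, except for $k=1$ in (e), (f), where $s\ge3$ and $b=n-1\ge2$. So no
coordinate has degree $2$. Nor is $y$ a power of $t$, since for $a=1$ this
would need $s\mid p$ or $s\mid p-1$, by the proof of Lemma 3.1. Thus these
curves are not equivalent to (a), (b), (j).

An equivalence within (c)--(i) cannot exchange the ends, since both curves
would then have $b=1$, and hence $s>p$. So it preserves $x$, and Remark 3.7
shows that the curves coincide. In (s), (t) the degrees determine the curve,
except that (t) has the degrees of (s) with $n=2$. For these two, $xy-1$
vanishes at infinity to orders $3$ and $4$.

\emph{The curves} (b) \emph{and} (j). In (j) the cusps determine $m$ and
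$n$. In (b) the cusp determines $m$, and $s=k$. Either $k>m$ and $q<0$, or
$q=2(m-k)+1$. In the latter case every coordinate other than $x$ has degree
at least $3$, because a cancellation needs $k=m\ge2$ and $B\ge2$. So in (b)
each coordinate of degree $2$ has a single pole, unlike in (j). Moreover $x$
is the only such coordinate unless $(k,m)=(2,1)$. Hence $k$ is an invariant.
The smooth curves in (b) have $q<0$ and $s\ge3>p$, so they are not in (a).

\emph{The curves} (a). An equivalence that preserves the ends preserves $x$,
and so amounts to a rescaling. If it exchanges the ends, the coordinate
bounded at $\infty$ is a power of $t$. If $q<0$, this coordinate is $y$, and
we get the pair named in the theorem. If $q>0$, a cancellation is needed, so
$n=1<m$. The coordinate is then $y^m-x=\prod_{\zeta^m=1}(y-\zeta t)$, which
vanishes at $\infty$ and is not a monomial.

\head{5.II. Curves with a cusp of multiplicity $d\ge3$.} For (o), (q), (r)
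with $k=0$ no cancellation is possible, and the least degree of a coordinate
is $d+1$. These curves are distinguished by $d$, except for (q) with $m=2$
and (r), which have $h=8$ and $h=7$.

In all other cases we can take $x=(t-1)^dt^{-r}$, which has the least
possible degree $d$. For a monomial curve write $y=(t-1)^bt^{-s}$ with
$b\ge d$. If $d\mid b$, Lemma 2.8 gives $y=x^jt^{\pm1}$, and the move
$y\to y-x^j$ raises $b$ by one. So assume $d\nmid b$. Then
$\D=\gcd(d,b)-1<d-1$. Hence the finite slopes among $q/p$, $s/r$ lie between
$\lfloor b/d\rfloor$ and $\lceil b/d\rceil$. For $p,r>0$ this is Lemma 2.6.
If, say, $r=0$, then Lemma 2.8 gives $y=x^j(t-1)/t$.

Suppose that $g$ is a second coordinate of degree $d$. Since $b>d$, there is
a cancellation, say at $\infty$. So $q=jp$ and $A=jB$. In none of our curves
can it occur at both ends, so $g$ has a pole of order $B\max(jr,s)$ at $0$.

In the non-monomial series an integer slope occurs only in (k), (p), and (o)
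with $m=1$. There $p=1$ and $j\ge2$, so $\deg g\ge2(d-1)>d$. Thus $x$ is
canonical for these series. By Remark 3.7 and the table in Proposition 3.3,
they are equivalent neither to one another nor to monomial curves.

For a monomial curve we have $y=x^j((t-1)/t)^i$ with $i=b-jd\ne0$. The pole
order of $y-x^j$ at $\infty$ is $jp-1$. If there is no cancellation at
$\infty$ in the coordinates $(x,y-x^j)$, then
\[
d=\deg g\ge B\bigl(jd-1+\max(i,0)\bigr),
\]
so $B=j=i=1$. A second cancellation would need $p=1<j$, or $p=2$, $j=1$,
$B\ge2$. In both cases the pole at $0$ has order at least $2(d-1)>d$. So
$g=x-y=x/t$, and the pair $(g,y)$ is reached by the allowed moves.

It remains to compare monomial curves $(x,y)$ and $(x,\tilde y)$ with
$\tilde y=cy+P(x)$. Both have the same $b$, namely the first characteristic
exponent. So $\tilde y=yt^i$ and $c=1$. If $i\ne0$, then $P(x)=y(t^i-1)$ has
order $b+1$ at the cusp. Hence $b+1=jd$, and $\deg P\le j$ by the bound on
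the slopes. Therefore $i=\pm1$ and $P=\pm x^j$, which is an allowed move.

This proves part 2 of the Main Theorem. \qed

\end{document}
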